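\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\vt}{\vartheta}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Noncommutative Scalar Field Coupled to Gravity to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The covariant Moyal product has been used in cosmology to second order in the noncommutativity scale $\vt$. We evaluate it on homogeneous fields to all orders and derive the field equations by varying the full action. The scalar Lagrangian is isotropic at every order, but its stress is not. Slow-roll inflation therefore has no Robertson-Walker solution and carries a shear $\Sigma/H\simeq\frac12\epsilon\,\vt^2H^4$, fixed by an exact first integral. For analytic potentials we prove that the perturbation series grows at most factorially and that this rate is optimal. Optimal truncation gives inflationary space-times that obey the truncated equations up to errors of order $\exp(-c/|\vt|H_{\max}^2)$, uniformly in the number of e-folds.
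\end{abstract}
\maketitle

\section{Introduction}

Noncommuting coordinates go back to Snyder \cite{Snyder}, and their appearance in string theory \cite{SW} prompted a search for their imprint on inflation. On a curved space-time, the simplest covariant version of the Moyal product replaces partial derivatives by covariant ones. This product was introduced by Lizzi, Mangano, Miele and Peloso \cite{Lizzi} and by Bertolami and Guisado \cite{BG}.

The second of these papers studied the homogeneous background. It found that the terms of second order in $\theta^{\alpha\beta}$ do not depend on the direction singled out by this tensor, and that they are negligible in chaotic inflation \cite{Linde}. Later work made $\theta^{\alpha\beta}$ dynamical in a Bianchi I universe \cite{DiGrezia}, applied the product to gravity itself \cite{HR}, and examined positivity of the energy \cite{BZ}. To our knowledge, no cosmological treatment goes beyond second order.

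Two questions remain even for the background. First, the action contains arbitrarily many derivatives, so a small first correction does not control the later ones. Second, the product depends on the metric, and this dependence is left out of the energy-momentum tensors of Refs.~\cite{BG,BZ}. In Refs.~\cite{Lizzi,DiGrezia} the homogeneous correction is found to vanish, through an integration by parts that treats $\theta^{\alpha\beta}$ as covariantly constant. We shall see that it is not.

Here we answer both questions. We obtain the homogeneous action to all orders, Eqs.~(\ref{star}) and (\ref{kin}). We show that the isotropy found in Ref.~\cite{BG} extends to all orders for the Lagrangian, but fails for the solutions of the varied action. We then bound every order of the solutions (Theorem 1), construct inflationary space-times with exponential accuracy (Theorem 2), and show that the series diverges (Theorem 3).

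Our tools are reduction of order \cite{JLM} and Cauchy estimates on shrinking domains followed by optimal truncation, as used in averaging theory \cite{Neishtadt}. For other divergent expansions in cosmology see Ref.~\cite{Dorigoni}. We use reduced Planck units and signature $(-+++)$.

\section{Generalized Moyal Product}

The product of two tensors is the formal series \cite{Lizzi,BG}
\begin{multline}
T*U=\sum_{n\ge0}\frac{(i/2)^n}{n!}\,\theta^{\alpha_1\beta_1}\cdots\theta^{\alpha_n\beta_n}\\
\times(\nabla_{\alpha_1}\cdots\nabla_{\alpha_n}T)(\nabla_{\beta_1}\cdots\nabla_{\beta_n}U).
\label{moyal}
\end{multline}
We evaluate it on the metric
\begin{equation}
ds^2=-dt^2+a^2(t)(dx^2+dy^2)+b^2(t)\,dz^2 ,
\label{metric}
\end{equation}
with $\theta^{xy}=\vt/a^2$ as the only independent component. Constant $\vt$ is the scaling selected in Refs.~\cite{Lizzi,BG}. We write
\[
h=\dot a/a,\quad k=\dot b/b,\quad v=a^2b,\quad \Theta=2h+k,
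\]
and $p=\dot\Phi$ for the scalar field $\Phi(t)$. In the comoving orthonormal frame $\theta=\vt\,e_1\wedge e_2$, so that $\nabla_{e_1}\theta=\vt h\,e_0\wedge e_2\neq0$.

Iterated covariant derivatives become ordinary ones on the bundle of orthonormal frames \cite{KN}. Let $Z_i$, $i=1,2$, differentiate along the parallel transport of a frame in the direction $e_i$. Then the frame components of $\nabla_{i_1}\cdots\nabla_{i_n}T$ are $Z_{i_1}\cdots Z_{i_n}$ applied to those of $T$.

The surfaces $z=\text{const}$ are totally geodesic, so we may keep $e_3$ normal to them. On these surfaces
\[
\nabla_\mu\nabla_\nu t=-h\,(g_{\mu\nu}+\nabla_\mu t\,\nabla_\nu t).
\]
The functions $u_A=dt(e_A)$ therefore obey
\begin{gather*}
Z_it=u_i,\qquad Z_iu_0=-hu_iu_0,\\
Z_iu_j=-h(\delta_{ij}+u_iu_j).
\end{gather*}
The comoving frame has $u_0=1$ and $u_1=u_2=0$. Set $u_\pm=u_1\pm iu_2$ and $Z_\pm=Z_1\pm iZ_2$. On a function $u_0^sF(t,u_+,u_-)$, the operators $Z_\pm$ act on $F$ as
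\begin{equation}
Z^{(s)}_\pm=u_\pm\big[\partial_t-h(s+u\cdot\partial_u)\big]-2h\,\frac{\partial}{\partial u_\mp},
\label{Z}
\end{equation}
where $u\cdot\partial_u$ counts the degree in $u_\pm$.

Let $\cB_n$ be the set of words $w$ with $n$ plus signs and $n$ minus signs. For functions of $t$ define
\begin{align}
D^{(s)}_wf&=Z^{(s)}_{w_1}\cdots Z^{(s)}_{w_{2n}}f\,\big|_{u_\pm=0},\nonumber\\
\langle f,g\rangle_s&=\sum_{n\ge0}c_n\vt^{2n}\sum_{w\in\cB_n}\big(D^{(s)}_wf\big)\big(D^{(s)}_wg\big),
\label{bracket}
\end{align}
with $c_n=(-1)^n/[16^n(2n)!]$. We claim that, to all orders,
\begin{align}
f*g&=\langle f,g\rangle_0,\label{star}\\
-\nabla^\mu\Phi*\nabla_\mu\Phi&=\langle p,p\rangle_1.\label{kin}
\end{align}

Indeed, Eq.~(\ref{moyal}) is the exponential of
\[
\tfrac{i\vt}{2}(Z_1\otimes Z_2-Z_2\otimes Z_1)=\tfrac{\vt}{4}(Z_-\otimes Z_+-Z_+\otimes Z_-).
\]
Each $Z_\pm$ changes the charge under rotations of the $u$ plane by $\pm1$, and only charge zero survives at $u_\pm=0$. Hence only words in some $\cB_n$ contribute. Each comes with the sign $(-1)^n$ and is paired with the word in which all signs are reversed. By the symmetry $u_+\leftrightarrow u_-$ these two words give the same operator, which proves Eq.~(\ref{star}).

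The components of $\nabla\Phi$ are $pu_0$, $pu_1$, $pu_2$ and $0$. The first gives the right-hand side of Eq.~(\ref{kin}). In $(pu_i)*(pu_i)$ the odd orders vanish by the antisymmetry of $\theta$. The even orders vanish because an even number of $Z$'s leaves the function odd in $(u_1,u_2)$. This proves Eq.~(\ref{kin}).

Neither formula involves $b$. They also hold for time-dependent $\vt$, since $\theta$ is never differentiated in Eq.~(\ref{moyal}). On a flat Robertson-Walker metric, with any purely spatial $\theta^{ij}(t)=-\epsilon^{ijl}B_l(t)$, the products thus depend on $\vec B$ only through $\vt^2=a^4B^2$. This extends the rotational invariance found in Ref.~\cite{BG} to every order.

We shall need the structure of $D^{(s)}_w$ for $s=0,1$. Acting on a monomial in $u_\pm$, the first term of Eq.~(\ref{Z}) raises the degree and the second lowers it. Returning to degree zero takes $n$ steps of each kind. Therefore:

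(S) \emph{For $w\in\cB_n$, $n\ge1$, the operator $D^{(s)}_w$ is a sum of at most $4^n$ ordered products. Each has $n$ derivative factors $\partial_t-mh$ and $n$ multipliers $-2mh$, with integers $0\le m\le n$. The rightmost factor is $\partial_t-sh$.}

The first terms are
\begin{multline}
f*g=fg-\frac{\vt^2h^2}{4}\dot f\dot g\\
+\frac{\vt^4h^2}{96}\big(f_Ig_I+2f_{II}g_{II}\big)+O(\vt^6),
\label{low}
\end{multline}
where $f_I=2h\ddot f+(\dot h-h^2)\dot f$ and $f_{II}=h(\ddot f-h\dot f)$. The second-order coefficient is half of the one printed in Ref.~\cite{BG}.

\section{Noncommutative Scalar Field Coupled to Gravity}

\subsection{Scalar field with an arbitrary potential}

Powers of $\Phi$ associate to second order \cite{BG}, but not beyond. For $h=1$ and $\Phi=t$, Eq.~(\ref{low}) gives at $t=0$
\begin{align*}
\Phi*(\Phi*(\Phi*\Phi))&=\tfrac{3}{16}\vt^4+O(\vt^6),\\
(\Phi*\Phi)*(\Phi*\Phi)&=\tfrac{5}{16}\vt^4+O(\vt^6).
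\end{align*}
We keep the nested ordering of Ref.~\cite{BG}. With the operator $Lf=\Phi*f$, the potential is then $V_*=V(L)1$.

Constants multiply trivially, so for polynomial $V$ and any constant $\Phi_0$,
\begin{equation}
V_*=\sum_{j\ge0}\frac{V^{(j)}(\Phi_0)}{j!}\,(L-\Phi_0)^j1 .
\label{pot}
\end{equation}
At a point where $\Phi=\Phi_0$, every factor $\Phi-\Phi_0$ must be differentiated, so only $j\le2m$ contributes at order $\vt^m$. Each order of $V_*$ thus involves finitely many derivatives of $V$. This defines $V_*$ for any analytic $V$, and Eq.~(\ref{pot}) holds wherever the Taylor series converges.

\subsection{Field equations}

The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big[\frac R2-\frac12\nabla^\mu\Phi*\nabla_\mu\Phi-\mathrm{Re}\,V_*\Big].
\label{action}
\end{equation}
To vary it we must state the law of constant physical noncommutativity covariantly. We take
\[
\theta^{\mu\nu}=\frac{\vt\,\omega^{\mu\nu}}{(\frac12\omega_{\alpha\beta}\omega^{\alpha\beta})^{1/2}},\qquad \omega=d\xi^1\wedge d\xi^2,
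\]
with two scalar fields $\xi^i$; scalars are used in a similar way in Ref.~\cite{ACD}. The choice $\xi^1=x$, $\xi^2=y$ gives $\theta^{xy}=\vt/a^2$.

This configuration is invariant under spatial translations, rotations about the $z$ axis and $z\to-z$, combined with the corresponding shifts and rotations of $\xi^i$. The Euler-Lagrange expressions for $\xi^i$ are constant in space and change sign under a half turn, so they vanish. Those for the metric form a diagonal tensor with equal $xx$ and $yy$ entries. It therefore suffices to vary $\Phi$, $a$, $b$ and a lapse $\cN$, introduced by $\partial_t\to\cN^{-1}\partial_t$.

Per unit comoving volume and up to a boundary term,
\[
S=\int dt\,\cN v\,(\cL-h^2-2hk),\quad \cL=\tfrac12\langle p,p\rangle_1-V_*.
\]
With $S_m=\int dt\,\cN v\cL$, define at $\cN=1$
\[
\cE=-\frac1v\frac{\delta S_m}{\delta\Phi},\quad
\rho=-\frac1v\frac{\delta S_m}{\delta\cN},\quad
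Q=\frac1v\frac{\delta S_m}{\delta h}.
\]
In $Q$, the function $h$ is varied inside $\cL$ only. Since $\cL$ depends on the scale factors only through $h$,
\begin{align*}
\frac{\delta S}{\delta\ln b}&=v(\cL-h^2-2hk)+2\partial_t(vh),\\
\frac{\delta S}{\delta\ln a}&=2v(\cL-h^2-2hk)-\partial_t[v(Q-2h-2k)].
\end{align*}
The field equations are therefore
\begin{align}
\cE&=0,\label{eqE}\\
\cC\equiv h^2+2hk-\rho&=0,\label{eqC}\\
\cF\equiv2\dot h+3h^2+\cL&=0,\label{eqF}\\
\partial_t(vJ)=0,\qquad J&\equiv h-k+\tfrac12Q.\label{eqJ}
\end{align}
The last is an exact first integral for the shear $\Sigma=h-k$. Invariance under time reparametrizations gives the identity
\begin{equation}
2h(\partial_t+\Theta)J=\Theta\cF-p\,\cE-(\partial_t+\Theta)\cC .
\label{noether}
\end{equation}
It also holds for the action truncated at any order. For $h\ne0$ it makes Eq.~(\ref{eqJ}) a consequence of the other three equations.

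We mark the noncommutative parts with hats:
\begin{gather*}
\cE=\dot p+\Theta p+V'+\hat\cE,\\
\rho=\tfrac12p^2+V+\hat\rho,\qquad \cL=\tfrac12p^2-V+\hat\cL.
\end{gather*}
Equations~(\ref{bracket}) and (\ref{pot}) give
\begin{align}
\hat\cL&=\frac{\vt^2h^2}{8}\big[V''p^2-(\dot p-hp)^2\big]+O(\vt^4),\nonumber\\
Q&=\frac{\vt^2h}{4}\big[V''p^2-(\dot p-hp)(\dot p-2hp)\big]+O(\vt^4).
\label{Q2}
\end{align}

\subsection{Failure of isotropy}

\emph{Suppose that a commutative flat Robertson-Walker solution has $h>0$, $p\neq0$ and
\[
\frac{|\dot h|}{h^2},\ \frac{|\dot p|}{h|p|},\ \frac{|V''|}{h^2}\le\frac1{10}
\]
throughout one e-fold. Then it has no deformation with $h=k$ that solves the field equations to order $\vt^2$.}

If $h=k$, Eq.~(\ref{eqJ}) requires $a^3Q$ to be constant. At order $\vt^2$ this quantity is evaluated on the commutative solution. By Eq.~(\ref{Q2}) it equals $-\vt^2a^3h^3p^2/4$ times a factor that lies between $1.61$ and $2.41$. But $d\ln(a^3h^3p^2)/d\ln a\ge2.5$, so $a^3h^3p^2$ grows by at least $e^{2.5}$ in one e-fold. The factor cannot compensate for this, which proves the statement.

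Holding $\theta^{\mu\nu}$ fixed in the variation does not restore isotropy. The condition then becomes $\partial_t(vQ)=4v\hat\cL$ at order $\vt^2$, and in slow roll its left-hand side is three times its right-hand side.

Nor can the metric dependence of the product be dropped consistently. For $V=0$ the source used in Ref.~\cite{BG} is a stiff fluid of density $p\Pi/2$, where
\[
\Pi=p+\tfrac{\vt^2}{4}(\partial_t+4h)\big[h^2(\dot p-hp)\big]+O(\vt^4)
\]
is the momentum derived from Eq.~(\ref{kin}). The scalar equation gives $\Pi\propto a^{-3}$ and the Bianchi identity gives $p\Pi\propto a^{-6}$, so $\Pi/p$ must be constant. On the commutative solution $a\propto t^{1/3}$, however, $\Pi/p=1+8\vt^2h^4+O(\vt^4)$.

\section{Slow-roll in Chaotic Inflation}

\subsection{Solutions to all orders}

We look for the solutions that are power series in $\vt$. Following Ref.~\cite{JLM}, we seek $\dot p=A$, $\dot h=G$ and $k$ as functions of $(\Phi,p,h)$, and replace $\partial_t$ by
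\[
X=p\,\partial_\Phi+A\,\partial_p+G\,\partial_h .
\]
Equations~(\ref{eqE})--(\ref{eqF}) become
\begin{equation}
\begin{gathered}
k=k_0+\frac{\hat\rho}{2h},\qquad G=G_0-\frac{\hat\cL}{2},\\
A=A_0-\frac{p\hat\rho}{2h}-\hat\cE,
\end{gathered}
\label{fixed}
\end{equation}
where the commutative values are
\begin{align*}
k_0&=(\tfrac12p^2+V-h^2)/2h,\\
G_0&=-\tfrac12(3h^2+\tfrac12p^2-V),\\
A_0&=-(2h+k_0)p-V'.
\end{align*}
The hatted terms start at order $\vt^2$. Hence Eqs.~(\ref{fixed}) have a unique formal solution $A=\sum A_j\vt^j$, and likewise for $G$, $k$ and the resulting $Q$. Only even $j$ occur.

Fix $K\ge1$ and $0<\delta\le K$. We call a point $(\Phi_0,p_0,h_0)$ with $h_0>0$ \emph{admissible} if $V$ is holomorphic on the complex disc $|\Phi-\Phi_0|\le1$ and
\begin{gather*}
|p_0|\le\delta h_0,\qquad |V(\Phi_0)|\le Kh_0^2,\\
|V'|\le\delta h_0^2\quad\text{on the disc}.
\end{gather*}
In slow roll, $\delta$ is small. We write $\tau=|\vt|h^2$.

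The \emph{$N$-th approximation} is the space-time obtained by cutting the series for $A$, $G$ and $k$ after order $\vt^N$ and solving the ordinary differential equations
\[
\dot\Phi=p,\quad \dot p=A,\quad \dot h=G,\quad \dot a=ha,\quad \dot b=kb.
\]
When it is inserted in the field equations, the action is cut after the same order.

\medskip\noindent\textbf{Theorem 1.} \emph{There are constants $\eta,C>0$, depending only on $K$, such that the following holds at every admissible point.}

\emph{(a) For all $j\ge1$,}
\begin{align}
|A_j|&\le C\delta h^2\,(jh^2/\eta)^j,\label{gevrey}\\
|G_j|+h|k_j|+h|Q_j|&\le C\delta^2h^2\,(jh^2/\eta)^j.\nonumber
\end{align}

\emph{(b) If $N\tau\le\eta$, the $N$-th approximation obeys}
\begin{align*}
|\cE|&\le C\delta h^2(N\tau/\eta)^{N+1},\\
|\cC|+|\cF|+|(\partial_t+\Theta)J|&\le C\delta^2h^2(N\tau/\eta)^{N+1}.
\end{align*}
\emph{Moreover, $Q$ differs from $\sum_{j\le N}Q_j\vt^j$ by at most $C\delta^2h(N\tau/\eta)^{N+1}$.}

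\medskip
The proof is given in the Appendix. The powers of $\delta$ show that the slow-roll suppression seen at second order in Ref.~\cite{BG} persists at every order.

\subsection{Inflationary solutions}

Let $I$ be an interval of field values on which $V>0$. Suppose that $V$ is holomorphic on the unit discs centered on $I$ and that, for some $\delta\le1$,
\begin{equation}
|V'(\Phi+z)|\le\tfrac14\delta V(\Phi),\qquad \Phi\in I,\ |z|\le1 .
\label{flat}
\end{equation}
For $V\propto\Phi^d$ this holds at large field with $\delta\simeq4d/\Phi_{\min}$. For $d=2$ and $\delta=1$ it holds for all $\Phi\ge9$. Define $\tau_*=|\vt|\sup_IV$, take $K=4$ in Theorem 1, and let $N$ be the largest even integer not exceeding $\eta/(e\tau_*)$.

\medskip\noindent\textbf{Theorem 2.} \emph{There are absolute constants $\tau_0,c>0$ with the following property. If $0<\tau_*\le\tau_0$, an $N$-th approximation that starts in the region}
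\begin{equation}
\Phi\in I,\qquad |p|\le\delta h,\qquad 2h^2\le V\le4h^2,
\label{region}
\end{equation}
\emph{with $h>0$, stays there with $\ddot a>0$ until $\Phi$ leaves $I$. During this time:}

\emph{(a) The scalar equation holds up to $O(\delta h^2e^{-c/\tau_*})$, and the Einstein equations up to $O(\delta^2h^2e^{-c/\tau_*})$.}

\emph{(b) The total departure from commutative dynamics is}
\begin{gather*}
\dot p-A_0=O(\delta h^2\tau^2),\qquad \dot h-G_0=O(\delta^2h^2\tau^2),\\
k-k_0=O(\delta^2h\tau^2).
\end{gather*}

\emph{(c) After $N_e=\ln(a/a_{\rm initial})$ e-folds, the shear is}
\begin{multline}
\frac\Sigma h=\frac{\vt^2}{8}\big[(\dot p-hp)(\dot p-2hp)-V''p^2\big]\\
+O\big(\delta^2\tau^4+\delta^2e^{-c/\tau_*}+e^{-3N_e/2}\big).
\label{shear}
\end{multline}
\emph{All implied constants are absolute. In particular they do not depend on $V$ or on the duration of inflation.}

\medskip
\emph{Proof.} Every point of the region (\ref{region}) is admissible and has $N\tau/\eta\le1/e$. Theorem 1(b) then gives (a). For $q=\tau/\eta$ and fixed $m$,
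\begin{equation}
\sum_{j=m}^N(jq)^j\le q^m\sum_{j\ge m}j^me^{m-j}=O(q^m).
\label{tail}
\end{equation}
With $m=2$, Theorem 1(a) gives (b).

To see that the region is preserved, put $\chi=p/h$ and $\kappa=V/h^2$. By (b),
\begin{align*}
\frac{d\chi}{dN_e}&=-\kappa\chi-\frac{V'}{h^2}+O(\delta\tau^2),\\
\frac{d\kappa}{dN_e}&=\kappa\Big(3-\kappa+\frac{\chi^2}{2}\Big)+\chi\frac{V'}{h^2}+O(\delta^2\tau^2),
\end{align*}
and $|V'|/h^2\le\delta\kappa/4$ by Eq.~(\ref{flat}). Leaving aside the error terms, the flow on the boundary obeys
\begin{align*}
d|\chi|/dN_e&\le-3\delta/2&&\text{at }|\chi|=\delta,\\
d\kappa/dN_e&\ge3/2&&\text{at }\kappa=2,\\
d\kappa/dN_e&\le-1&&\text{at }\kappa=4.
\end{align*}
For small $\tau_0$ it therefore points inward. Also
\[
-\dot h/h^2=\tfrac12(3-\kappa)+\tfrac14\chi^2+O(\tau^2)\le\tfrac34+O(\tau^2),
\]
so $\ddot a>0$.

Finally, $\Theta/h+\dot h/h^2=\kappa+O(\tau^2)$, and (a) gives
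\[
\frac{d}{dN_e}\frac Jh=-\big[\kappa+O(\tau^2)\big]\frac Jh+O(\delta^2e^{-c/\tau_*}).
\]
The bracket exceeds $3/2$ and $J/h$ is initially bounded. Hence $J/h=O(e^{-3N_e/2}+\delta^2e^{-c/\tau_*})$. Now $\Sigma=J-Q/2$. By Theorem 1 and Eq.~(\ref{tail}) with $m=4$,
\[
Q=\vt^2Q_2+O(\delta^2h\tau^4+\delta^2he^{-c/\tau_*}).
\]
Here $Q_2$ is given by Eq.~(\ref{Q2}) with $\dot p=A_0$. By (b), restoring the actual $\dot p$ changes $\vt^2Q_2$ by $O(\delta^2h\tau^4)$. This proves (c). $\square$

\medskip
In slow roll, $|\dot p|\ll h|p|$ and $|V''|\ll h^2$. Writing $H\simeq h$ and $\epsilon=p^2/2H^2$, Eq.~(\ref{shear}) becomes
\begin{equation}
\frac\Sigma H\simeq\frac12\,\epsilon\,\vt^2H^4 .
\label{hair}
\end{equation}
The initial shear is forgotten, but this value is not diluted by the expansion. The noncommutative plane expands faster than the direction normal to it. A shear proportional to $\epsilon$ is also known from inflation with a vector field \cite{WKS}. Here it is produced by the star-product alone.

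\subsection{Divergence of the series}

\noindent\textbf{Theorem 3.} \emph{The factor $j^j$ in Eq.~(\ref{gevrey}) cannot be replaced by $j^{\sigma j}$ for any $0\le\sigma<1$, whatever the constants, when $K\ge3$.}

\medskip
\emph{Proof.} Take $V=3+\lambda\Phi$, for which $V_*=V$. Each $A_j$, $G_j$, $k_j$ is a polynomial in $\Phi$, $p$, $\lambda$ and $h^{\pm1}$. Give weight one to $\Phi$, $p$, $\lambda$ and weight two to $h-1$. The terms $\hat\rho$ and $\hat\cL$ are quadratic in $p$ and its derivatives. By induction in Eqs.~(\ref{fixed}), $A$ has weight at least one, while $G$ and $k-1$ have weight at least two. The weight-one part $A^{(1)}$ is thus determined by the scalar equation on de Sitter space, $h=k=1$.

There, $D^{(s)}_w=d_w(s-\partial_t)$ for a polynomial $d_w$. Its transpose with respect to $v\,dt$ is $d_w(s+3+\partial_t)$. The scalar equation reads
\[
\sum_nc_n\vt^{2n}\sum_{w\in\cB_n}d_w(4+\partial_t)\,d_w(1-\partial_t)\,(\dot p+3p)=-\lambda .
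\]
It is solved by a constant $\dot p+3p$. By uniqueness,
\begin{equation}
A^{(1)}=-3p-\lambda/W,
\label{A1}
\end{equation}
where
\[
W=\sum_nc_n\vt^{2n}\sum_{w\in\cB_n}d_w(4)\,d_w(1).
\]

On polynomials in $u_\pm$ with constant coefficients, Eq.~(\ref{Z}) reduces to
\[
-Z^{(s)}_\pm=u_\pm(s+u\cdot\partial_u)+2\,\partial/\partial u_\mp .
\]
For $s>0$ this operator preserves nonnegativity of the coefficients, so $d_w(s)\ge0$ for every word. The word in which all plus signs act first gives
\[
d_w(s)=2^nn!\,s(s+1)\cdots(s+n-1),
\]
which is at least $2^n(n!)^2$ for $s\ge1$. Using $(n!)^2\ge(2n)!/4^n$, the coefficient of $\vt^{2n}$ in $W$ obeys
\begin{equation}
|W_{2n}|\ge\frac{4^n(n!)^4}{16^n(2n)!}\ge\frac{(2n)!}{64^n}.
\label{lower}
\end{equation}

The point $(0,0,1)$ is admissible with $\delta=\lambda$, for $0<\lambda\le1$. Suppose that Eq.~(\ref{gevrey}) held with $j^{\sigma j}$. Dividing by $\lambda$ and letting $\lambda\to0$ would bound the coefficients of $1/W$ by $M^j(j!)^\sigma$ for some $M$. Since $i!\,(j-i)!\le j!$, the recursion for the reciprocal series would then give $|W_j|\le(2M)^j(j!)^\sigma$. This contradicts Eq.~(\ref{lower}). $\square$

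\medskip
Restoring units, Eq.~(\ref{A1}) gives the leading slow-roll equation to all orders in $\tau=|\vt|H^2$:
\[
3H\,W\,\dot\Phi=-V',\qquad W=1-\tau^2+\tfrac{47}{24}\tau^4-\cdots,
\]
where the coefficients follow from Eq.~(\ref{low}) with $f=e^{-t}$ and $g=e^{-4t}$. Since $m!\,x^m\ge e^{-1/x}$, Eq.~(\ref{lower}) shows that every term of $W$ has modulus at least $e^{-8/\tau}$. The accuracy in Theorem 2 therefore has the same exponential form as the least term of this series.

\section{Conclusions}

We have extended the second-order analysis of Ref.~\cite{BG} to all orders in the homogeneous sector. Its conclusion that noncommutativity barely affects slow roll is now a uniform estimate. It holds for every analytic potential obeying Eq.~(\ref{flat}), it includes all corrections up to the optimal order, and it does not deteriorate with the number of e-folds. For $|\vt|$ of the order of the squared Planck length and $H\sim10^{-5}$, the controlling parameter is $\tau^2\sim10^{-20}$.

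The conclusion about isotropy has to be changed. The Lagrangian does not depend on the direction of $\vec B$, but it responds only to the expansion of the plane normal to $\vec B$. Its stress is therefore anisotropic, and the solutions approach the Bianchi I attractor of Eq.~(\ref{hair}).

We have not treated inhomogeneous perturbations or optimized the constants. The space-times of Theorem 2 are approximate solutions. By Eq.~(\ref{lower}) the series does not by itself define an exact equation, so exact solutions, or a treatment of $|\vt|H^2\gtrsim1$, would require a further prescription for summing it.

\section{Appendix}

Here we prove Theorem 1. The equations are covariant under the rescaling of time that sends $(p,h,k,V,\vt)$ to $(\gamma p,\gamma h,\gamma k,\gamma^2V,\gamma^{-2}\vt)$. We may thus take $h_0=1$. Below, $C$ denotes constants that depend on $K$ but not on $N$, $\delta$ or $\eta\le1$.

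\subsection{A norm on truncated series}

Fix $N\ge1$ and $r\in\{\frac14,\frac18\}$. For $0\le j\le N$, let $r_j=r(1-j/2N)$ and let $\Omega_j$ be the complex polydisc
\[
|\Phi-\Phi_0|<r_j,\quad |p-p_0|<\delta r_j,\quad |h-1|<r_j .
\]
Consider polynomials $F=\sum_{j\le N}F_j\zeta^j$ modulo $\zeta^{N+1}$, with $F_j$ bounded and holomorphic on $\Omega_j$, and set
\[
\|F\|=\sum_{j=0}^N(\eta/N)^j\sup_{\Omega_j}|F_j| .
\]
The domains are nested, so this is a Banach algebra. Multiplication by $\zeta$ has norm at most $\eta/N$. Since $r_j-r_{j+1}\ge1/16N$, Cauchy's inequality bounds the operators $\zeta\partial_\Phi$, $\zeta\partial_h$ and $\delta\,\zeta\partial_p$ by $16\eta$.

Let $A$, $G$, $k$ be any elements of the ball
\begin{equation}
\|A-A_0\|\le\delta,\quad \|G-G_0\|\le\delta^2,\quad \|k-k_0\|\le\delta^2.
\label{ball}
\end{equation}
Evaluate the hatted terms and $Q$ with $\partial_t\to X$, and with $\zeta$ in place of the explicit $\vt$. We show that, for small $\eta$,
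\begin{equation}
\|\hat\cE\|\le C\eta^2\delta,\qquad \|\hat\rho\|+\|\hat\cL\|+\|Q\|\le C\eta^2\delta^2 .
\label{key}
\end{equation}

\subsection{Proof of the estimate}

\emph{Factors.} In the ball, $\|p\|$ and $\|A\|$ are at most $C\delta$, while $G$, $\Theta$, $h$ and $1/h$ have norm at most $C$. Hence $\|\zeta X\|\le C\eta$. Transposition with respect to $v\,dt$ fixes multipliers and sends $X$ to $-X-\Theta$. For $m\le n\le N$, each of
\[
\zeta(X-mh),\qquad \zeta(X+\Theta+mh),\qquad \zeta m
\]
has norm at most $C\eta$. A multiplier $2mh$ has norm at most $Cn$.

\emph{Sums over words.} By (S), the $n$-th term of $\langle F,F'\rangle_s$ contains at most $64^n$ products. Each has $2n$ multipliers and $2n$ derivative factors, and we attach one $\zeta$ to each derivative factor. The term is thus bounded by
\begin{equation}
\frac{64^n(Cn)^{2n}(C\eta)^{2n}}{16^n(2n)!}\|F\|\|F'\|\le(C\eta)^{2n}\|F\|\|F'\|,
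\label{count}
\end{equation}
where we used $(2n)!\ge(2n/e)^{2n}$. For small $\eta$ the sum over $n\ge1$ is at most $C\eta^2\|F\|\|F'\|$. The same count applies to any rearrangement of these factors by transposition, composition and multiplication.

\emph{Variations.} Varying $h$ replaces one factor $X-mh$ by $-m\,\delta h$, or one factor $-2mh$ by $-2m\,\delta h$. Varying the lapse inserts $-\delta\cN$ in front of one factor or of one $p$. It also varies the measure, which contributes $-\hat\cL$ to $\hat\rho$. The variation is then isolated by transposing everything that acts on it. There are at most $4n+2$ positions to vary, and the number of derivative factors does not increase. So the bound (\ref{count}) holds for these variations as well.

\emph{Kinetic term.} Its contributions to $\hat\cL$, $\hat\rho$ and $Q$ are quadratic in $p$, and hence bounded by $C\eta^2\delta^2$. Its contribution to $\hat\cE$ is
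\[
(X+\Theta)\sum_{n\ge1}c_n\zeta^{2n}\sum_{w\in\cB_n}D^{(1)\dagger}_wD^{(1)}_wp,
\]
where $\dagger$ denotes the transpose. This has $2n+1$ derivative factors. By (S), the rightmost one produces $A-hp$, of norm at most $C\delta$, and needs no $\zeta$. The remaining $2n$ are treated as before, which gives $C\eta^2\delta$.

\emph{Potential term.} Write $L=\Phi+\ell$, where
\[
\ell F=\sum_{n\ge1}c_n\zeta^{2n}\sum_{w\in\cB_n}\big(D^{(0)}_w\Phi\big)\big(D^{(0)}_wF\big).
\]
The rightmost factor of $D^{(0)}_w$ turns $\Phi$ into $p$. Hence $\|\ell\|$ and $\|\ell^\dagger\|$ are at most $C\eta^2\delta$. For small $\eta$, the operator $\Lambda=L-\Phi_0$ and its transpose have norm at most $1/2$.

The coefficients $V_j=V^{(j)}(\Phi_0)/j!$ obey $|V_j|\le\delta/j$ for $j\ge1$, by Cauchy's inequality applied to $V'$. Equation~(\ref{pot}) then gives
\[
\|V_*-V\|\le\sum_{j\ge1}|V_j|\,j\,2^{1-j}\|\ell\|\le C\eta^2\delta^2 .
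\]
At fixed measure, the variation of $\int v\,V_*\,dt$ is
\[
\int v\sum_{j\ge1}V_j\sum_{i+i'=j-1}\big(\Lambda^{\dagger i}1\big)\,(\delta\Phi+\delta\ell)\big(\Lambda^{i'}1\big)\,dt .
\]
The explicit $\delta\Phi$ contributes $V'$ plus a remainder of norm at most $C\eta^2\delta^2$, by the same comparison with $\ell=0$.

For the $\delta\ell$ term, put $F=\Lambda^{\dagger i}1$ and $F'=\Lambda^{i'}1$, so that $\|F\|\|F'\|\le2^{1-j}$. Varying $\Phi$ gives
\[
\sum_{n\ge1}c_n\zeta^{2n}\sum_{w\in\cB_n}D^{(0)\dagger}_w\big(F\,D^{(0)}_wF'\big),
\]
of norm at most $C\eta^2\,2^{1-j}$. Varying $h$ or $\cN$ leaves the factor $p$ in place and gives at most $C\eta^2\delta\,2^{1-j}$. Summing over $i$ and $j$ supplies a further factor $\sum_jj|V_j|2^{1-j}\le2\delta$. This completes the proof of Eq.~(\ref{key}).

\subsection{Proof of Theorem 1}

Take $r=1/4$. By Eq.~(\ref{key}), for a sufficiently small $\eta$ depending only on $K$, the right-hand sides of Eqs.~(\ref{fixed}) map the ball (\ref{ball}) into itself. Start from $(A_0,G_0,k_0)$ and iterate. Each iteration fixes two more orders, so the sequence becomes stationary modulo $\zeta^{N+1}$. The formal solution therefore lies in the ball, and its $Q$ obeys Eq.~(\ref{key}). Reading off the coefficient of $\zeta^j$ with $N=j$ proves part (a).

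For part (b), let $\vt$ be complex with $|\vt|\le\eta/N$. The truncated series for $A$, $G$ and $k$ are then holomorphic on the polydisc of radius $1/8$, and obey the inequalities (\ref{ball}) there in the supremum norm. Regard them as $\zeta$-independent elements of the algebra with $r=1/8$. Apply Eq.~(\ref{key}) and set $\zeta=\vt$. This bounds the hatted terms and $Q$ of the truncated action, evaluated on the $N$-th approximation, on the polydisc of radius $1/16$.

On that polydisc, therefore, $|\cE|\le C\delta$. Likewise $\cC$, $\cF$ and $Q-\sum_{j\le N}Q_j\vt^j$ are bounded by $C\delta^2$. All four quantities are polynomials in $\vt$, and by construction they are divisible by $\vt^{N+1}$. The Schwarz lemma improves each bound by the factor $(N|\vt|/\eta)^{N+1}$.

Cauchy's inequality gives the same improved bound for $X\cC$ at the center of the polydisc. The identity (\ref{noether}) then gives it for $(\partial_t+\Theta)J$, because $|p|\le\delta$ there. Undoing the rescaling of time completes the proof. $\square$

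\end{document}
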